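\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Her}{\mathbb H}
\newcommand*{\Mat}{\mathbb M}
\newcommand*{\Null}{\mathcal N}
\newcommand*{\Hilm}{\mathcal E}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}
\title[Aperiodicity and pseudo-expectations]{Aperiodicity and uniqueness of
pseudo-expectations: a short proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
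Kwa\'sniewski and Meyer proved that an aperiodic $\Cst$-inclusion
$A\subseteq B$ has only one pseudo-expectation, and that $A$ supports the
quotient of $B$ by the largest ideal in its kernel. We give a short proof for
arbitrary inclusions. It rests on one fact: zero is the only element of the
injective envelope of $A$ that satisfies Kishimoto's condition. This follows
from an elementary order inequality and rigidity. The same method derives
aperiodicity from topological non-triviality and from the almost extension
property, without excising states.
\end{abstract}
\maketitle

\section{Introduction}

Simplicity and pure infiniteness of a crossed product are usually proved by
compressing its elements until they almost lie in the coefficient algebra. The
technique goes back to Kishimoto~\cite{Kishimoto} and
Olesen--Pedersen~\cite{OP}. Kwa\'sniewski and Meyer~\cite{KM18,KM21} turned it
into a property of a general $\Cst$-inclusion $A\subseteq B$, called
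\emph{aperiodicity}. Such an inclusion may have no conditional expectation. It
always has a \emph{pseudo-expectation} in the sense of Pitts~\cite{Pitts}, which
takes values in Hamana's injective envelope $I(A)$.

The central result of~\cite{KM22}, Theorem~3.6 there, says that an aperiodic
inclusion has a unique pseudo-expectation, and that this map governs Cuntz
comparison, detection of ideals, simplicity and pure infiniteness. Uniqueness had
been shown for crossed products by discrete groups by Zarikian~\cite{Z19}. The
general theorem plays a role in the recent articles \cite{KM26,Z26}, and we know
of no second proof of it.

The proof in~\cite{KM22} has three stages. Aperiodicity of a bimodule is first
lifted to matrix algebras, in order to embed $A$ completely isometrically into an
operator space quotient of $I(A)$. By rigidity, $I(A)$ then has no non-zero
aperiodic subbimodule. A separate argument passes from bimodules to positive
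elements. Finally, the theory of supportive expectations
\cite[Theorem~5.28]{KM21} is invoked. Permanence properties of aperiodic
bimodules from \cite{KM18,KM21} are needed throughout.

Here we prove the whole theorem (Theorem~\ref{thm:main}) directly, using order
instead of quotient norms. Once Kishimoto's condition is written in terms of
right ideals, it is visibly preserved by $x\mapsto g^*xg$. A short induction then
shows that a self-adjoint element of the unitisation of $A$ is negative if it
lies below a sum of elements satisfying the condition. So, for a single
self-adjoint $x\in I(A)$ satisfying it, the map $a+\lambda x\mapsto a$ is
completely positive, and rigidity forces $x=0$
(Proposition~\ref{pro:key}). As this holds for every element, it gives uniqueness,
the kernel and the comparison statement at once. We need no aperiodicity over
matrix algebras, no operator space quotients and no supportive expectations, and
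we use no result from \cite{KM18,KM21,KM22}.

Several ingredients are borrowed. The idea of finishing with rigidity comes from
\cite[Proposition~3.16]{KM22}, and the two estimates that give uniqueness and the
kernel are those of \cite[Proposition~3.9 and Lemma~3.12]{KM22}. Our induction is
a relative of the fact that Kishimoto's condition is stable under sums
\cite[Lemma~4.2]{KM18}. Testing a matrix for positivity against columns is a
standard device (see~\cite{Paschke}). The cut-down that yields Cuntz comparison
follows \cite[Lemma~3.2]{RS}, and the consequences for ideals and pure
infiniteness are drawn as in~\cite{KM21}.

Right ideals also shorten the proofs of the two general sufficient conditions for
aperiodicity in \cite[Theorems 4.7 and~5.5]{KM22}. One application of the
Hahn--Banach Theorem replaces both the excision of states from~\cite{AAP} and
Anderson's criterion from~\cite{Anderson}. We do not revisit the results
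of~\cite{KM22} on isotropy, intermediate crossed products and Cartan subalgebras.

Section~\ref{sec:kishimoto} fixes notation and reformulates Kishimoto's
condition. Section~\ref{sec:main} proves the main theorem.
Section~\ref{sec:states}, which is not needed for that proof, treats the two
sufficient conditions.

\section{Kishimoto's condition and right ideals}
\label{sec:kishimoto}

Throughout, $A$ is a non-zero $\Cst$-algebra. Inclusions may be non-unital and
degenerate. Ideals are closed and two-sided, but \emph{right ideals} need not be
closed. We write $\Her(A)$ for the set of non-zero hereditary $\Cst$-subalgebras
of $A$, and $D^+_1$ for the positive elements of norm one in $D$. The positive
part of a self-adjoint element $a$ is $a_+$, so that $a_+aa_+=a_+^3$.

\begin{definition}[\cite{KM18,KM21}]
An element $x$ of a normed $A$-bimodule satisfies \emph{Kishimoto's condition} if
\[
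  \inf_{d\in D^+_1}\norm{dxd}=0\qquad\text{for all }D\in\Her(A).
\]
The bimodule is \emph{aperiodic} if all its elements do so. An inclusion
$A\subseteq B$ is \emph{aperiodic} if $B/A$, with the quotient norm, is an
aperiodic bimodule.
\end{definition}

\begin{lemma}
\label{lem:right}
An element $x$ satisfies Kishimoto's condition if and only if, for each
$\varepsilon>0$, each non-zero right ideal $R\subseteq A$ contains an element $r$
with $\norm{r^*xr}<\varepsilon\norm{r}^2$.
\end{lemma}

\begin{proof}
Assume Kishimoto's condition and pick $0\ne c\in R$. Then
$D=\overline{cAc^*}\in\Her(A)$ lies in $\overline R$. Choose $d\in D^+_1$ with
$\norm{dxd}<\varepsilon$. Any $r\in R$ close enough to $d$ will do. Conversely,
given $D\in\Her(A)$, pick $0\neq c\in D$ and then $r\in cA$ with $\norm r=1$ and
$\norm{r^*xr}<\varepsilon$. Then $d=rr^*\in D^+_1$ and
$\norm{dxd}\le\norm{r^*xr}<\varepsilon$.
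\end{proof}

\section{The pseudo-expectation of an aperiodic inclusion}
\label{sec:main}

Let $\tilde A$ be $A$ if $A$ is unital, and its minimal unitisation otherwise.
Then $hA\ne0$ for all non-zero $h\in\tilde A$. The injective envelope $I(A)$ is a
$\Cst$-algebra that contains $\tilde A$ as a unital subalgebra. We use only its
two defining properties (see \cite{Hamana} or \cite[Chapter~15]{Paulsen}):
\begin{itemize}
\item \emph{injectivity}: a unital completely positive map from an operator
  system to $I(A)$ extends to such a map on any larger operator system;
\item \emph{rigidity}: the identity is the only unital completely positive map
  $I(A)\to I(A)$ that fixes $\tilde A$ pointwise.
\end{itemize}

A \emph{pseudo-expectation} for $A\subseteq B$ is a completely positive
contraction $E\colon B\to I(A)$ with $E(a)=a$ for $a\in A$. Let
$A^1\subseteq B^1$ be the inclusion obtained by adjoining a new unit. Extending
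the canonical unital homomorphism $A^1\to I(A)$ to $B^1$ shows that
pseudo-expectations exist. They are $A$-bimodule maps, since $A$ lies in their
multiplicative domain.

For $a,b\in B^+$, the Cuntz preorder $a\precsim b$ means that $a$ is a limit of
elements $y^*by$ with $y\in B$. It follows from $a\le b$, and it puts $a$ in the
ideal generated by $b$. One says that $A$ \emph{supports} $B$ if each non-zero
$b\in B^+$ admits a non-zero $a\in A^+$ with $a\precsim b$, and that $A$
\emph{detects ideals} in $B$ if $J\cap A\neq0$ for all non-zero ideals $J$ of
$B$.

Working in matrices over $B$, a non-zero $a\in B^+$ is \emph{infinite} if
$a\oplus c\precsim a$ for some non-zero $c\in B^+$, and \emph{properly infinite}
if $a\oplus a\precsim a$. Two facts of Kirchberg and R{\o}rdam enter
part~(4) below. The set $\{z\in B: a\oplus\abs z\precsim a\}$ is an ideal
\cite[Lemma~3.12]{KR}, and $B$ is purely infinite exactly when all its non-zero
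positive elements are properly infinite \cite[Theorem~4.16]{KR}.

\begin{theorem}[{\cite[Theorem~3.6]{KM22}}]
\label{thm:main}
An aperiodic $\Cst$-inclusion $A\subseteq B$ has a unique pseudo-expectation $E$.
The kernel of $E$ consists precisely of the elements of $B$ that satisfy
Kishimoto's condition, so it is the largest aperiodic $A$-subbimodule of $B$. The
largest ideal $\Null$ of $B$ inside $\ker E$ has the following properties.
\begin{enumerate}
\item Each $b\in B^+\setminus\Null$ admits a non-zero $a\in A^+$ with
  $a\precsim b$. Hence $A$ supports $B/\Null$.
\item Each ideal $J$ of $B$ with $J\cap A=0$ lies in $\Null$. Moreover, $\Null$
  is the only such ideal for which $A$ detects ideals in $B/J$.
\item $B$ is simple if and only if $\Null=0$ and every non-zero ideal of $A$
  generates $B$ as an ideal.
\item Suppose that $B$ is simple. Then it is purely infinite if and only if every
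  non-zero element of $A^+$ is infinite in $B$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition in~(3) has the form used in~\cite{KM21}. In the arXiv version
of~\cite{KM22} it reads $A\subseteq BIB$ for all non-zero ideals $I$ of $A$. The
two forms agree if $A$ generates $B$ as an ideal, for instance, if the inclusion
is non-degenerate. In general the form above is needed: the inclusion
$\mathbb K(\ell^2)\subseteq\mathbb B(\ell^2)$ is aperiodic, has $\Null=0$ and
satisfies $A\subseteq BIB$, although $\mathbb B(\ell^2)$ is not simple.
\end{remark}

We prepare the proof with two lemmas on the $A$-bimodule $I(A)$.

\begin{lemma}
\label{lem:conjugate}
If $x\in I(A)$ satisfies Kishimoto's condition, then so does $g^*xg$ for each
$g\in\tilde A$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:right}. Let $R\subseteq A$ be a non-zero right ideal. If
$gR=0$, any non-zero $r\in R$ will do. Otherwise, $gR$ is a non-zero right ideal
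of $A$, so for each $\varepsilon>0$ there is $r\in R$ with
$\norm{r^*g^*xgr}<\varepsilon\norm{gr}^2\le\varepsilon\norm g^2\norm r^2$.
\end{proof}

\begin{lemma}
\label{lem:order}
Let $x_1,\dots,x_n\in I(A)$ be self-adjoint and satisfy Kishimoto's condition. If
$a\in\tilde A$ is self-adjoint and $a\le x_1+\dots+x_n$, then $a\le0$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. If $a\not\le0$, then
$(a-\delta)_+\neq0$ for some $\delta>0$. Lemma~\ref{lem:right} gives
$r\in(a-\delta)_+A$ with $\norm r=1$ and $\eta\coloneqq\norm{r^*x_nr}<\delta$.
Since $r^*(a-\delta)r\ge0$, we get
\[
  \delta r^*r-\eta\le r^*ar-r^*x_nr\le r^*x_1r+\dots+r^*x_{n-1}r.
\]
By Lemma~\ref{lem:conjugate}, the induction hypothesis applies to this
inequality. It gives $\delta r^*r\le\eta$, which contradicts $\norm r=1$.
\end{proof}

\begin{proposition}
\label{pro:key}
If $x\in I(A)$ satisfies Kishimoto's condition, then $x=0$.
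\end{proposition}

\begin{proof}
The condition passes to real and imaginary parts, so let $x=x^*$. If
$x\in\tilde A$, then Lemma~\ref{lem:order} applied to $\pm x\le\pm x$ gives
$x=0$. Suppose that $x\notin\tilde A$ and define the unital map
\[
  P\colon\tilde A+\C x\to\tilde A,\qquad a+\lambda x\mapsto a.
\]
We show that $P$ is completely positive. Let $a+\lambda\otimes x\ge0$ with
$a\in\Mat_n(\tilde A)$ and $\lambda\in\Mat_n(\C)$. Both $a$ and $\lambda$ are
self-adjoint. After conjugating by a scalar unitary, $\lambda$ is diagonal with
real entries $t_1,\dots,t_n$. Put $g=(-a)_+$. Then
$g^3=-gag\le g(\lambda\otimes x)g$. Comparing diagonal entries gives
\[
  (g^3)_{jj}\le\sum_{i=1}^n t_i\,g_{ij}^*\,x\,g_{ij},\qquad j=1,\dots,n.
\]
By Lemmas \ref{lem:conjugate} and~\ref{lem:order}, $(g^3)_{jj}\le0$. So the
positive matrix $g^3$ has zero diagonal and hence vanishes. Thus $a\ge0$.

By injectivity, $P$ extends to a unital completely positive map $I(A)\to I(A)$.
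By rigidity, this map is the identity. Then $x=P(x)=0$, contrary to
$x\notin\tilde A$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Let $b\in B$, $d\in A^+_1$ and $a\in A$. Any pseudo-expectation $E$ satisfies
\begin{equation}
\label{eq:basic}
  \norm{dE(b)d-a}=\norm{E(dbd-a)}\le\norm{dbd-a}.
\end{equation}
If $E'$ is another one, then $\norm{d(E(b)-E'(b))d}\le2\norm{dbd-a}$. By
aperiodicity, $E(b)-E'(b)$ satisfies Kishimoto's condition. So it vanishes by
Proposition~\ref{pro:key}, and $E$ is unique.

If $b$ satisfies Kishimoto's condition, then so does $E(b)$,
by~\eqref{eq:basic} with $a=0$. Hence $E(b)=0$. Conversely, if $E(b)=0$,
then~\eqref{eq:basic} gives $\norm{dbd}\le\norm a+\norm{dbd-a}\le2\norm{dbd-a}$.
So $b$ satisfies Kishimoto's condition by aperiodicity. This identifies the
bimodule $\ker E$. Note also that $\Null\cap A=0$.

(1) Let $b\in B^+\setminus\Null$. There is $y\in B$ with $E(y^*by)\ne0$.
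Otherwise, by polarisation, $E$ would vanish on the closed span of $BbB$, which
is an ideal containing $b$. As $y^*by\precsim b$, we may assume $E(b)\neq0$. Then
$b$ fails Kishimoto's condition: there are $D\in\Her(A)$ and $\delta>0$ with
$\norm{dbd}\ge2\delta$ for all $d\in D^+_1$. Aperiodicity gives $d\in D^+_1$ and
$a\in A$ with $\norm{dbd-a}<\delta$, and we may take $a$ self-adjoint. The
element $h=(a-\delta)_+\in A^+$ is non-zero, because $a\le\delta$ would force
$\norm{dbd}<2\delta$. Since $a-\delta\le dbd$,
\[
  0\ne h^3=h(a-\delta)h\le hdbdh\precsim b.
\]
Positive elements of $B/\Null$ lift to $B^+$, so $A$ supports $B/\Null$.

(2) An ideal $J\not\subseteq\Null$ contains some $b\in B^+\setminus\Null$, and
hence a non-zero element of $A$ by~(1). This proves the first claim. As $A$
supports $B/\Null$, it detects ideals there. If $J\cap A=0$, then the ideal
$\Null/J$ of $B/J$ meets the image of $A$ trivially. So $J=\Null$ if $A$ detects
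ideals in $B/J$.

(3) The conditions are necessary because $\Null\neq B$. If they hold and $J$ is a
non-zero ideal of $B$, then $J\cap A\ne0$ by~(2). This ideal of $A$ generates
$B$, so $J=B$.

(4) If $B$ is purely infinite, its non-zero positive elements are properly
infinite, hence infinite. For the converse, let $0\neq b\in B^+$. By (1) and~(3),
there is a non-zero $a\in A^+$ with $a\precsim b$. As $a$ is infinite, the ideal
$\{z\in B:a\oplus\abs z\precsim a\}$ is non-zero, so it contains $b$. Therefore
$b\oplus b\precsim a\oplus b\oplus b\precsim a\precsim b$, and $B$ is purely
infinite.
\end{proof}

\section{Extensions of states and aperiodicity}
\label{sec:states}

Let $\Hilm$ be a Hilbert $A$-bimodule. If $\pi$ is an irreducible representation
of $A$, then the induced representation $\Hilm\otimes_A\pi$ is irreducible or
zero. One calls $\Hilm$ \emph{topologically non-trivial} if, for each non-zero
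ideal $J$ of $A$, some irreducible $\pi$ satisfies $\pi(J)\ne0$ and
$\Hilm\otimes_A\pi\not\cong\pi$. An inclusion $A\subseteq B$ has the \emph{almost
extension property} of Nagy and Reznikoff~\cite{NR} if the pure states on $A$
with only one state extension to $B$ are weak-$*$-dense among all pure states.

\begin{theorem}[{\cite[Theorem~4.7]{KM22}}]
\label{thm:free}
Topologically non-trivial Hilbert bimodules are aperiodic.
\end{theorem}

\begin{theorem}[{\cite[Theorem~5.5]{KM22}}]
\label{thm:aep}
An inclusion $A\subseteq B$ with the almost extension property is aperiodic. For
separable $B$, the two properties are equivalent.
\end{theorem}

Both proofs use the following classical form of the Hahn--Banach Theorem
(compare~\cite{KS}). Let $f$ be a state on $A$, extended to $A^1$, and let
$y\in B$ be self-adjoint. Then each of the numbers
\[
  \sup\{f(a):a=a^*\in A^1,\ a\le y\},\qquad
  \inf\{f(a):a=a^*\in A^1,\ a\ge y\}
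\]
is the value at $y$ of some state on $B$ that extends $f$.

\begin{lemma}
\label{lem:states}
Let $A\subseteq B$ and $b\in B$. Suppose that for each non-zero $c\in A$ there is
a state $f$ on $A$ with $f(c^*c)>0$ whose state extensions to $B$ all agree on
$c^*bc$. Then the class of $b$ in $B/A$ satisfies Kishimoto's condition.
\end{lemma}

\begin{proof}
Let $R$ be a right ideal, $0\ne c\in R$ and $\varepsilon>0$. Take $f$ as in the
statement and write $c^*bc=y_1+\mathrm iy_2$ with self-adjoint $y_1,y_2$. The
extensions of $f$ agree on each $y_k$. So there are self-adjoint
$a_k,a_k'\in A^1$ with $a_k\le y_k\le a_k'$ such that
$h=(a_1'-a_1)+(a_2'-a_2)\ge0$ satisfies $f(h)<\varepsilon f(c^*c)$. Hence
$p=(\varepsilon c^*c-h)_+$ is non-zero. It lies in $A$ because
$\varepsilon c^*c-h$ has non-positive image in $A^1/A=\C$. Put $r=cp\in R$. Then
$\varepsilon r^*r=p^3+php$. So $r\neq0$ and
$\norm{php}\le\varepsilon\norm r^2$. Since $pa_kp\in A$ and
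$0\le p(y_k-a_k)p\le php$, we get
$\norm{r^*br}_{B/A}\le2\varepsilon\norm r^2$. Now apply Lemma~\ref{lem:right}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:free}}]
Let $\Hilm$ be topologically non-trivial. The crossed product
$B=A\rtimes_\Hilm\mathbb Z$ of~\cite{AEE} contains $A$ and $\Hilm$ isometrically,
and its operations implement the module actions and inner products. It has a
conditional expectation onto $A$ that vanishes on $\Hilm$. Hence
$\norm z\le2\norm z_{B/A}$ for $z\in\Hilm$, and it suffices to check the
hypothesis of Lemma~\ref{lem:states} for $b\in\Hilm$.

Given $0\neq c\in A$, choose an irreducible $\pi$ with $\pi(c)\ne0$ and
$\Hilm\otimes_A\pi\not\cong\pi$, and a vector state $f$ of $\pi$ with
$f(c^*c)>0$. We now argue as Archbold and Spielberg do in~\cite{AS}. Let
$\varphi$ be a state on $B$ extending $f$, with GNS representation $\sigma$ and
cyclic vector $\zeta$. The space $H=\overline{\sigma(A)\zeta}$ contains $\zeta$
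and carries a copy of $\pi$. The closed span of $\sigma(\Hilm)H$ carries a copy
of $\Hilm\otimes_A\pi$. These representations of $A$ are disjoint, so the two
spaces are orthogonal. Thus $\varphi$ vanishes on $\Hilm$, which contains
$c^*bc$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:aep}}]
Under the almost extension property, each non-zero $c\in A$ admits a pure state
$f$ with $f(c^*c)>0$ that extends uniquely. So Lemma~\ref{lem:states} applies to
all $b\in B$.

For the converse we keep the nested construction of
\cite[Proposition~6.5]{OP} and~\cite{KM22}, which we include for completeness.
Let $A\subseteq B$ be aperiodic and let $(b_n)_{n\geq1}$ be dense in $B$. Let $Q$
be the set of pure states on $A$ that extend uniquely. A set of states on a unital
$\Cst$-algebra has all pure states in its weak-$*$-closure provided each
self-adjoint $a\not\le0$ is strictly positive at one of its members
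\cite[Lemma~3.4.1]{Dixmier}. So, given a self-adjoint $a\in\tilde A$ and
$\delta>0$ with $(a-\delta)_+\ne0$, it is enough to find $f\in Q$ with
$f(a)\ge\delta$.

Start with $D_1=\overline{(a-\delta)_+A(a-\delta)_+}$. Given $D_n\in\Her(A)$,
choose $d_n\in(D_n)^+_1$ with $\norm{d_nb_nd_n}_{B/A}<1/n$, and put
\[
  e_n=\min(2d_n,1),\qquad
  D_{n+1}=\overline{(d_n-\tfrac12)_+A(d_n-\tfrac12)_+}\subseteq D_n.
\]
Then $e_n\in (D_n)^+_1$ acts as a unit on $D_{n+1}$, so $e_{n+1}\le e_n$. Also
$e_n=k_nd_n=d_nk_n$ with $k_n\in A^1$ and $\norm{k_n}\le2$, so
$\norm{e_nb_ne_n}_{B/A}\le4/n$. The conditions $f(e_n)=1$ define a decreasing
sequence of non-empty compact faces of the quasi-state space of $A$. An extreme
point of their intersection is a pure state $f$ with $f(e_n)=1$ for all $n$. Then
$f(a)=f(e_1ae_1)\ge\delta f(e_1^2)=\delta$. If the states $\varphi,\psi$ on $B$
extend $f$, then
\[
  \abs{(\varphi-\psi)(b_n)}=\abs{(\varphi-\psi)(e_nb_ne_n)}\le8/n.
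\]
Every tail of $(b_n)$ is dense in $B$, so $\varphi=\psi$. Thus $f\in Q$.
\end{proof}

\end{document}
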